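# Polynomial Uniform Approximation and Near Hilbert Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that every $n$-dimensional subspace of a Banach space $X$ is fixed pointwise by an operator of uniformly bounded norm whose rank is polynomial in $n$. We prove that all $n$-dimensional subspaces of $X$ are then within distance $\exp(C\sqrt{\log n\log\log n})$ of $\ell_2^n$. So $X$ has type $2-\epsilon$ and cotype $2+\epsilon$ for every $\epsilon>0$, whatever the degree of the polynomial. If norms of size $n^{o(1)}$ are allowed, approximation with polynomial rank characterizes the spaces with this type and cotype. Examples show that the distance estimate cannot be replaced by any fixed power of $\log n$.

## 1. Introduction

Pełczyński and Rosenthal [14] introduced the uniform approximation property (UAP) and proved that the $L_p$-spaces have it. It is measured by the **uniformity function** $k_X(K,n)$. This is the least $k$ such that, for every subspace $E\subset X$ with $\dim E\le n$, some operator $T:X\to X$ satisfies
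$$
T|_E=\mathrm{id}_E,\qquad \|T\|\le K,\qquad \operatorname{rank}T\le k .
$$
We say that $X$ has the **polynomial UAP** if $k_X(K,n)\le n^A$ for some $K,A$ and all $n\ge2$. Johnson and Pisier [7] proved that a linear bound characterizes the weak Hilbert spaces. Bourgain [1] proved that $L_p$ fails the polynomial UAP for $1<p<\infty$, $p\ne2$. These results leave open how far from Hilbert space a space with the polynomial UAP can be. In particular, must it be **near Hilbert**, that is, of type $2-\epsilon$ and cotype $2+\epsilon$ for all $\epsilon>0$?

We will show that it must. Let $d_n(X)$ be the supremum of the Banach–Mazur distances $d(E,\ell_2^{\dim E})$ over subspaces of dimension at most $n$. In Theorem 4.2 we prove that the polynomial UAP implies
$$
d_n(X)\le \exp\big(C\sqrt{\log n\,\log\log n}\,\big).
$$
For every space which is not near Hilbert, we also prove that the uniformity function is far from polynomial, and that polynomial rank forces polynomially large norm (Theorem 4.3). This leads to a characterization of near Hilbert spaces (Corollary 4.5). Finally, for each $\beta$ we exhibit a space with the polynomial UAP and $d_n(X)\ge c(\log n)^\beta$. The exact growth permitted between these two rates is not determined here.

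Spaces are real, and $X$ is infinite dimensional. We write $(\varepsilon_i)$ for independent random signs and $\|\cdot\|_2$ for the vector-valued $L_2$-norm in these signs. For a space $Y$, let $t_Y(N)$ and $c_Y(N)$ be the best constants in
$$
\frac1{c_Y(N)}\Big(\sum_{i=1}^N\|y_i\|^2\Big)^{1/2}\le\Big\|\sum_{i=1}^N\varepsilon_iy_i\Big\|_2\le t_Y(N)\Big(\sum_{i=1}^N\|y_i\|^2\Big)^{1/2}.
$$
They are nondecreasing in $N$. Also $t_Y(N)\le\sqrt N$, $c_X\le t_{X^*}$ and $c_{X^*}\le t_X$. The norm of the Rademacher projection on $L_2(Y)$ is denoted by $\kappa(Y)$, and $Y$ is **K-convex** if it is finite. We have $\kappa(Y^*)=\kappa(Y)$.

Three classical results will be used. The first combines Kwapień's theorem [9] with the computation of Gaussian type and cotype constants on few vectors [17].

**Theorem 1.1 (Kwapień, Tomczak-Jaegermann).** *There is an absolute constant $C_0\ge1$ such that every $k$-dimensional space $F$ satisfies $t_F(N)\le C_0t_F(k)$ for all $N$, and $d(F,\ell_2^k)\le C_0t_F(k)c_F(k)$.*

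In particular,
$$
\max\{d_n(X),d_n(X^*)\}\le C_0\,t_X(n)\,t_{X^*}(n). \tag{1.1}
$$

**Theorem 1.2 (Pisier [15, 16]).** *A space which is not K-convex contains 2-isomorphic copies of $\ell_1^N$ for all $N$. Every $k$-dimensional space $F$ satisfies $\kappa(F)\le C\log(1+k)$, with $C$ absolute.*

**Theorem 1.3 (Maurey and Pisier [13]).** *Let $p_X$ be the supremum of the types of $X$ and $q_X$ the infimum of its cotypes. Then $X$ contains $(1+\epsilon)$-isomorphic copies of $\ell_{p_X}^N$ and $\ell_{q_X}^N$ for all $N$ and all $\epsilon>0$.*

Put $\gamma(X)=\max\{1/p_X-1/2,\ 1/2-1/q_X\}$, so that $X$ is near Hilbert exactly when $\gamma(X)=0$. Theorem 1.3 gives
$$
\max\{t_X(N),t_{X^*}(N)\}\ge N^{\gamma(X)}\qquad\text{for all }N. \tag{1.2}
$$

Some comments on related work may be useful. Bourgain's theorem passes to spaces containing uniformly complemented copies of $\ell_p^N$. But Theorem 1.3 supplies no projections, and for a near Hilbert space it supplies only Euclidean subspaces. We therefore work with arbitrary finite families of vectors. Slowly growing uniformity functions and their duality were studied by Mascioni [11, 12], and the case of $L_1$ by Figiel, Johnson and Schechtman [5]. The comparison of successive averaged traces goes back to Enflo [4] and Davie [3]. Lafforgue and de la Salle [10] used estimates of this kind over finite rings. Composing hash functions and counting collisions, as in Section 2, is a device of Wegman and Carter [18].

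## 2. Low Rank Matrices with Unit Diagonal

We call an $N\times N$ real matrix $M$ an **$L$-block matrix** if its entries lie in $[-1,1]$ and the index set has a partition into $L$ sets of size $N/L$ such that $M(z,w)$ depends only on the sets containing $z$ and $w$. We will make the identity into a matrix of low rank by adding a small multiple of an average of block matrices.

Throughout this section $s\ge2$ is a power of 2, $\mathbb F$ is the field with $s$ elements, and $v\ge1$ is an integer. For a finite dimensional $\mathbb F$-vector space $W$ and $y\in\mathbb F^v$, define $h_y:W^{v+1}\to W^v$ by
$$
h_y(d_0,d_1,\dots,d_v)=(d_1-y_1d_0,\dots,d_v-y_vd_0).
$$

**Lemma 2.1.** *There are a function $g:\mathbb F^{2v+2}\to[-1,1]$ and a random linear map $\pi:W^{v+1}\to\mathbb F^{2v+2}$ such that, for $y$ uniform in $\mathbb F^v$ and every $d\in W^{v+1}$,*
$$
\mathbb P(h_yd=0)=\mathbf 1_{\{d=0\}}+2s^{-v}\,\mathbb E\,g(\pi d).
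$$

*Proof.* Let $\rho(d)=1$ if $d_0\neq0$ and every $d_i$ is a multiple of $d_0$. Otherwise let $\rho(d)=0$. If $d_0=0$, then $h_yd=0$ means $d=0$. If $d_0\ne0$, the equation $h_yd=0$ has exactly $\rho(d)$ solutions $y$. Hence
$$
\mathbb P(h_yd=0)=\mathbf 1_{\{d=0\}}+s^{-v}\rho(d).
$$
Choose independent uniformly random linear forms $\varphi_0,\dots,\varphi_v$ on $W$. Let $\pi d$ consist of the $2v+2$ scalars
$$
a=\varphi_0(d_0),\qquad b=\sum_{i=1}^v\varphi_i(d_i),\qquad a_i=\varphi_0(d_i),\qquad b_i=\varphi_i(d_0)\quad(1\le i\le v).
$$
Fix a nontrivial additive character $\chi:\mathbb F\to\{-1,1\}$ and set
$$
g=\frac{s}{2(s-1)}\,\mathbf 1_{\{a\ne0\}}\ \chi\Big(ab-\sum_{i=1}^va_ib_i\Big).
$$
The argument of $\chi$ equals $\sum_{i=1}^v\varphi_i(ad_i-a_id_0)$. Condition on $\varphi_0$ and suppose $a\neq0$. The expectation of the character is 1 if $ad_i=a_id_0$ for all $i$, and is 0 otherwise. These equations hold exactly when $\rho(d)=1$.

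Finally, $\mathbb P(a\ne0)$ is $(s-1)/s$ if $d_0\ne0$, and is 0 if $d_0=0$. Thus $\mathbb E\,g(\pi d)=\rho(d)/2$. ∎

The map $h_y$ removes a fixed proportion of the dimension. We now repeat it on successive quotients.

**Theorem 2.2.** *Let $J\ge1$ and $D\ge2v+2$ be integers. Put $N=s^D$, $L=s^{2v+2}$ and $\theta=(v/(v+1))^J$. There is an $N\times N$ real matrix $R$ such that:*

1. *$R(z,z)=1$ for every $z$;*
2. *$\operatorname{rank}R\le s^{\,vJ+v^2+\theta D}$;*
3. *$R=I+2Js^{-v}S$, where $S$ is a convex combination of $L$-block matrices.*

*Proof.* We index the matrices by $\mathbb F^D$ and construct random linear maps $H_j:\mathbb F^D\to\mathbb F^{D_j}$. Start with $D_0=D$ and $H_0=\mathrm{id}$. Given $H_j$, let
$$
m_j=\lceil D_j/(v+1)\rceil,\qquad W_j=\mathbb F^{m_j},\qquad D_{j+1}=vm_j .
$$
Regard $\mathbb F^{D_j}$ as a subspace of $W_j^{v+1}$ by adding zero coordinates. Set $H_{j+1}=h_yH_j$, with a new independent uniform $y\in\mathbb F^v$. Since $m_j\le(D_j+v)/(v+1)$, we have
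$$
D_{j+1}-v^2\le\frac v{v+1}(D_j-v^2),
$$
and so $D_J\le v^2+\theta D$.

Define $R_j(z,w)=\mathbb P(H_jz=H_jw)$ and $R=R_J$. Then $R_0=I$, and (1) holds. The matrix $R$ is an average of $s^{vJ}$ matrices $(\mathbf 1_{\{Hz=Hw\}})_{z,w}$, each with at most $s^{D_J}$ distinct rows. This gives (2).

Condition on $H_j$ and apply Lemma 2.1 to $d=H_j(z-w)$. With $\pi_j$ the random map of that lemma, chosen independently of $H_j$, we obtain
$$
R_{j+1}(z,w)-R_j(z,w)=2s^{-v}\,\mathbb E\,g\big(\pi_jH_j(z-w)\big).
$$
For each realization, $\ker(\pi_jH_j)$ contains a subspace of codimension exactly $2v+2$ in $\mathbb F^D$. The cosets of this subspace show that $\big(g(\pi_jH_j(z-w))\big)_{z,w}$ is an $L$-block matrix. Summing over $0\le j<J$ gives (3). ∎

## 3. A Recursion for the Type Constants

In this section $X$ is K-convex and $\kappa=\kappa(X)$. We need the usual duality for Rademacher sums. Given finitely many $x_z\in X$, there are $x_z^*\in X^*$ with
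$$
\sum_z\langle x_z,x_z^*\rangle=\Big\|\sum_z\varepsilon_zx_z\Big\|_2,\qquad \Big\|\sum_z\varepsilon_zx_z^*\Big\|_2\le2\kappa . \tag{3.1}
$$
Indeed, choose $f\in L_2(X^*)$ with $\|f\|_2\le2$ whose pairing with $\sum\varepsilon_zx_z$ equals the norm of this sum, and put $x_z^*=\mathbb E\,\varepsilon_zf$. The same argument works with $X$ and $X^*$ interchanged. In particular $t_{X^*}\le2\kappa\, c_X$.

**Theorem 3.1.** *Suppose $k_X(K,n)\le k$. Let $s,v,J,D,N,L,\theta$ be as in Theorem 2.2, and assume $s^{\,vJ+v^2+\theta D}\le n$. Then for $Y=X$ and for $Y=X^*$,*
$$
t_Y(N)\le2\kappa K\,\big(2Js\;t_Y(N/L)+C_0\,t_Y(k)\big).
$$

*Proof.* Let $R$ be given by Theorem 2.2.

**Case I:** $Y=X$.

Take $N$ vectors $x_z\in X$, put $\sigma=(\sum_z\|x_z\|^2)^{1/2}$, and choose $x_z^*$ satisfying (3.1). For each choice of signs $\varepsilon$, let
$$
E_\varepsilon=\operatorname{span}_w\Big\{\sum_zR(z,w)\,\varepsilon_zx_z\Big\}.
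$$
Then $\dim E_\varepsilon\le\operatorname{rank}R\le n$. Choose $T_\varepsilon$ fixing $E_\varepsilon$ pointwise, with norm at most $K$ and rank at most $k$. Define a linear functional on $N\times N$ matrices by
$$
\Phi(M)=\mathbb E\sum_{z,w}M(z,w)\,\varepsilon_z\varepsilon_w\,\langle T_\varepsilon x_z,x_w^*\rangle .
$$
We estimate it on $R$, on $I$, and on block matrices.

In $\Phi(R)$, sum first over $z$. The operator $T_\varepsilon$ then acts on vectors of $E_\varepsilon$ and can be omitted. Since $R$ has unit diagonal,
$$
\Phi(R)=\sum_z\langle x_z,x_z^*\rangle=\Big\|\sum_z\varepsilon_zx_z\Big\|_2 . \tag{3.2}
$$

Next fix $\varepsilon$, and let $(\varepsilon_z')$ be new random signs. Applying Theorem 1.1 to the range of $T_\varepsilon$, we get
$$
\Big|\sum_z\langle T_\varepsilon x_z,x_z^*\rangle\Big|
\le\Big\|\sum_z\varepsilon_z'T_\varepsilon x_z\Big\|_2\Big\|\sum_z\varepsilon_z'x_z^*\Big\|_2
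\le C_0t_X(k)K\sigma\cdot2\kappa .
$$
Therefore
$$
|\Phi(I)|\le2\kappa KC_0\,t_X(k)\,\sigma . \tag{3.3}
$$

Let $M$ be an $L$-block matrix. For a block $B$, write $M(B,w)$ for the common value of $M(z,w)$, $z\in B$. By the Cauchy–Schwarz inequality and the contraction principle,
$$
\begin{aligned}
|\Phi(M)|&\le K\sum_B\Big\|\sum_{z\in B}\varepsilon_zx_z\Big\|_2\ \Big\|\sum_wM(B,w)\varepsilon_wx_w^*\Big\|_2\\
&\le2\kappa K\,t_X(N/L)\sum_B\Big(\sum_{z\in B}\|x_z\|^2\Big)^{1/2}\\
&\le2\kappa K\,t_X(N/L)\sqrt L\,\sigma .
\end{aligned}\tag{3.4}
$$
Now $\Phi(R)=\Phi(I)+2Js^{-v}\Phi(S)$ and $s^{-v}\sqrt L=s$. So (3.2), (3.3) and (3.4) give the assertion.

**Case II:** $Y=X^*$.

Start with $x_z^*\in X^*$ and put $\sigma=(\sum_z\|x_z^*\|^2)^{1/2}$. Choose $x_z\in X$ with
$$
\sum_z\langle x_z,x_z^*\rangle=\Big\|\sum_z\varepsilon_zx_z^*\Big\|_2,\qquad\Big\|\sum_z\varepsilon_zx_z\Big\|_2\le2\kappa .
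$$
Define $E_\varepsilon$, $T_\varepsilon$ and $\Phi$ by the same formulas. Then $\Phi(R)=\|\sum_z\varepsilon_zx_z^*\|_2$. Write
$$
\langle T_\varepsilon x_z,x_w^*\rangle=\langle x_z,T_\varepsilon^*x_w^*\rangle .
$$
Theorem 1.1, applied to the range of $T_\varepsilon^*$, gives (3.3) with $t_{X^*}$ in place of $t_X$. Grouping the index $w$ into blocks, rather than $z$, gives (3.4) with $t_{X^*}$. We conclude as before. ∎

The order of the choices in this proof deserves a comment. The operator may depend on the signs in any way, and it need not preserve the span of the $x_z$. This does no harm, because the operator has been removed, by an identity or by its norm and rank bounds, before each expectation in $\varepsilon$ is evaluated. That is why no projection is required. The gain comes from the relation $s^{-v}\sqrt L=s$. We divide the number of vectors by $s^{2v+2}$ at a cost proportional to $Js$.

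**Corollary 3.2.** *There is an absolute constant $C_1$ with the following property. Suppose $k_X(K,n)\le k$ and $N\ge n\ge2$. Put $\lambda=\log(4\log N/\log n)$. If $v\ge1$ is an integer and*
$$
8v^2\lambda\,\log(C_1\kappa Kv\lambda)\le\log n, \tag{3.5}
$$
*then $t_Y(N)\le N^{2/v}\,t_Y(kn)$ for $Y=X$ and for $Y=X^*$.*

*Proof.* Note that $\lambda>1$. Let $J=\lceil(v+1)\lambda\rceil\le3v\lambda$, so that $\theta\le e^{-\lambda}$. Take $C_1=24+4C_0$ and a power of two $s$ with
$$
\tfrac12C_1\kappa Kv\lambda\le s\le C_1\kappa Kv\lambda .
$$
Then $2\kappa K(2Js+C_0)\le s^2$. By (3.5),
$$
s^{\,vJ+v^2}\le s^{4v^2\lambda}\le\sqrt n,\qquad L=s^{2v+2}\le n .
$$
Let $D$ be the least integer with $s^D\ge N$. Then $s^D\le N^2$, and hence $s^{\theta D}\le N^{2e^{-\lambda}}=\sqrt n$.

So the rank hypothesis of Theorem 3.1 holds for every $D'\le D$. If also $s^{D'}\ge kL$, then $D'\ge 2v+2$ and that theorem yields
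$$
t_Y(s^{D'})\le s^2\,t_Y\big(s^{D'-(2v+2)}\big).
$$
Starting at $D$, apply this inequality until $s^{D'}<kL\le kn$. There are at most $D/(2v+2)$ steps. Thus
$$
t_Y(N)\le s^{D/(v+1)}t_Y(kn)\le N^{2/v}t_Y(kn).\qquad∎
$$

## 4. Spaces with Polynomial Uniform Approximation

Before applying Section 3 we must deal with spaces which are not K-convex. Estimates of the following kind are known from the case of $L_1$; see [5].

**Lemma 4.1.** *If $X$ is not K-convex and $k_X(K,n)\le k$, then $\sqrt n\le CK\log(1+k)$, with $C$ absolute.*

*Proof.* By Theorem 1.2 there is an embedding $j:L_1(\{-1,1\}^n)\to X$ with $\|f\|\le\|jf\|\le2\|f\|$. Let $r_1,\dots,r_n$ be the coordinate functions. Let $T$ fix $jr_1,\dots,jr_n$, with $\|T\|\le K$ and $\operatorname{rank}T\le k$. The function
$$
F(\varepsilon)=Tj\Big(\prod_{i=1}^n(1+\varepsilon_ir_i)\Big)
$$
takes values in the range of $T$, and $\|F\|_2\le2K$. Its Rademacher projection is $\sum_i\varepsilon_i\,jr_i$, which has norm at least $c\sqrt n$ by Khintchine's inequality. Now apply the second part of Theorem 1.2 to the range of $T$. ∎

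We can now prove the main theorem.

**Theorem 4.2.** *Let $X$ have the polynomial UAP. There is a constant $C$ such that*
$$
d_m(X)\le\exp\big(C\sqrt{\log m\,\log\log m}\,\big)\qquad(m\ge3).
$$
*The same estimate holds for $X^*$. In particular, $X$ is near Hilbert.*

*Proof.* Assume $k_X(K,n)\le n^A$ for $n\ge2$, where $A$ is an integer. By Lemma 4.1, $X$ is K-convex. Put
$$
n_j=2^{2^j},\qquad N_j=n_j^{A+1}.
$$
We apply Corollary 3.2 with $n=n_j$, $k=n_j^A$ and $N=N_{j+1}=N_j^2$. Here $\lambda=\log(8(A+1))$ does not depend on $j$. So if $c>0$ is small enough, (3.5) holds with $v=\lfloor c\sqrt{2^j/j}\rfloor$ for all large $j$. For these $j$, and $Y=X$ or $X^*$, we get
$$
\log t_Y(N_{j+1})\le\log t_Y(N_j)+C'\sqrt{j2^j}.
$$
Summation gives $\log t_Y(N_j)\le C''\sqrt{j2^j}$ for all $j\ge1$. If $N_j\le m\le N_{j+1}$, then $\log m$ is comparable to $2^j$. The estimates follow from the monotonicity of $t_Y$ and (1.1). Finally, (1.2) gives $\gamma(X)=0$. ∎

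Conversely, every space which is not near Hilbert misses the polynomial UAP by a wide margin, in rank and in norm.

**Theorem 4.3.** *Suppose $\gamma=\gamma(X)>0$.*

1. *For every $K\ge 1$ and all sufficiently large $n$,*
$$
k_X(K,n)\ge\exp\big(n^{\gamma^2/(256\log\log n)}\big).
$$
2. *For every $A\ge1$ there is $\delta>0$ such that $k_X(n^\delta,n)>n^A$ for all sufficiently large $n$.*

*Proof.* We first show that there is $C=C(X)\ge8$ such that, whenever $n\ge2$ and $k_X(K,n)\le k<\infty$,
$$
\Lambda\log(CK\Lambda)\ge\frac{\gamma^2}{128}\log n,\qquad\text{where }\ \Lambda=\log\frac{C\log k}{\log n}. \tag{4.1}
$$
Note that necessarily $K\ge1$ and $k\ge n$.

**Case I:** $X$ is K-convex.

Let $v=\lceil3/\gamma\rceil\le4/\gamma$ and $N=(kn)^v$. If (3.5) held, then for both $Y=X$ and $Y=X^*$ we would have
$$
t_Y(N)\le N^{2/v}\sqrt{kn}=N^{5/(2v)}<N^\gamma,
$$
contrary to (1.2). So (3.5) fails. Since $\lambda\le\log(8v\log k/\log n)$, this gives (4.1) with $C=C_1\kappa v$.

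**Case II:** $X$ is not K-convex.

Lemma 4.1 gives $K\log k/\log n\ge cn^{1/4}$. For $C$ large enough it follows that
$$
\Lambda+\log(CK\Lambda)\ge\tfrac14\log n .
$$
Both summands are at least 2, so their product is at least their sum. This proves (4.1).

For (1), let $k=k_X(K,n)$, which we may assume is finite, and let $n$ be large. Either $\Lambda\ge\log n$ or $\log(CK\Lambda)\le2\log\log n$. Using (4.1) in the second case, we get in both cases
$$
\Lambda\ge\frac{\gamma^2\log n}{256\log\log n}.
$$
Since $\log k=C^{-1}e^\Lambda\log n\ge e^\Lambda$, (1) follows.

For (2), we may take $A$ to be an integer. With $k=n^A$, the quantity $\Lambda=\log(CA)$ is constant. Then (4.1) gives $K\ge(C\Lambda)^{-1}n^{\gamma^2/(128\Lambda)}$, so any $0<\delta<\gamma^2/(128\Lambda)$ works. ∎

Part (2) has a converse. That direction is known from estimates for projection constants [8], but we include a short proof. The extension step is that of Figiel and Tomczak-Jaegermann [6]. The exhaustion by successive orthogonal complements is standard; see for example [2].

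**Lemma 4.4.** *Let $X$ be K-convex, with $\kappa=\kappa(X)$. Every $n$-dimensional subspace $E\subset X$ is the range of a projection of norm at most*
$$
\kappa\,d_n(X)\,d_n(X^*)\sqrt{2(1+\log_2n)} .
$$

*Proof.* Choose $u:\ell_2^n\to E$ with $\|u^{-1}\|\le1$ and $\|u\|\le d_n(X)$. For $h\in\ell_2^n$, define $f_h\in E^*$ by $f_h(x)=\langle u^{-1}x,h\rangle$.

Let $H\subset\ell_2^n$ have an orthonormal basis $e_1,\dots,e_m$. For each choice of signs, extend $\sum_i\varepsilon_if_{e_i}$ to $X$ with norm at most $\sqrt m$. Taking the Rademacher projection produces extensions $x_i^*$ of $f_{e_i}$ with $\|\sum_i\varepsilon_ix_i^*\|_2\le\kappa\sqrt m$.

Give their span a Euclidean norm satisfying $\|\cdot\|\le|\cdot|\le d_n(X^*)\|\cdot\|$. The map $e_i\mapsto x_i^*$ then has Hilbert–Schmidt norm at most $\kappa d_n(X^*)\sqrt m$. So it has norm at most $\sqrt2\,\kappa d_n(X^*)$ on a subspace of $H$ of dimension at least $m/2$.

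Begin with $H=\ell_2^n$, and repeat this on the orthogonal complement of the subspaces already chosen. After $r\le1+\log_2n$ steps the space is exhausted. The maps combine into a linear map $V:\ell_2^n\to X^*$ with
$$
(Vh)|_E=f_h,\qquad \|V\|\le\sqrt{2r}\,\kappa\, d_n(X^*).
$$
Then $uV^*|_X$ is the required projection. ∎

**Corollary 4.5.** *The following are equivalent.*

1. *$X$ is near Hilbert.*
2. *For every $\epsilon>0$ and all large $n$, every $n$-dimensional subspace of $X$ is the range of a projection of norm at most $n^\epsilon$.*
3. *There is an $A$ such that, for every $\epsilon>0$, $k_X(n^\epsilon,n)\le n^A$ for infinitely many $n$.*

*Proof.* Assume (1). Then $X$ is K-convex by Theorem 1.2. Hölder's inequality shows that $t_X(n)$ and $c_X(n)$ are $n^{o(1)}$, and so is $t_{X^*}(n)\le2\kappa c_X(n)$. Now (1.1) and Lemma 4.4 give (2). Clearly (2) implies (3) with $A=1$. Theorem 4.3(2) shows that (3) implies (1). ∎

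## 5. Lorentz Spaces with Polynomial Uniform Approximation

One might hope to replace the estimate in Theorem 4.2 by a fixed power of $\log n$. This is impossible, even for a fixed degree of polynomial growth.

For $\beta>0$, let $w_j=(1+\log j)^{-\beta}$. Let $X_\beta$ be the Lorentz space of null sequences for which
$$
\|x\|=\Big(\sum_jw_j^2\,\tilde x_j^{\,2}\Big)^{1/2}<\infty,
$$
where $(\tilde x_j)$ is the nonincreasing rearrangement of $|x|$.

**Proposition 5.1.** *For all $n\ge2$,*
$$
k_{X_\beta}(3+2^{\beta+1},n)\le C_\beta n^{40}\qquad\text{and}\qquad d_n(X_\beta)\ge c_\beta(\log n)^\beta .
$$

*Proof.* The parallelogram law, applied to the first $n$ unit vectors, gives $n\le d_n(X_\beta)^2\sum_{j\le n}w_j^2$. This proves the second estimate.

For the first, let $\dim E\le n$, and let $u$ be the sum of the moduli of the vectors in an Auerbach basis of $E$. Then $\|u\|\le n$, and $|x(a)|\le\|x\|u(a)$ for all $x\in E$ and all coordinates $a$. List the support of $u$ as $a_1,a_2,\dots$, with $u(a_j)$ nonincreasing. We have
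$$
u(a_j)^2\le\frac{n^2}{jw_j^2}\le C_\beta n^2j^{-3/4}. \tag{5.1}
$$
The Hilbertian seminorm
$$
[y]=\Big(\sum_jw_j^2\,y(a_j)^2\Big)^{1/2}
$$
satisfies $[y]\le\|y\|$ on $X_\beta$. Let $U$ be the operator which deletes the coordinates $a_j$ with $j\le M$, and put $\delta=n^{-3/2}$.

**Step I.** *For a suitable $M\le C_\beta n^{40}$,*
$$
\|Ux\|\le2^\beta[Ux]+\delta\|x\|\qquad(x\in E). \tag{5.2}
$$

Take $\|x\|=1$, and let $a_{j(i)}$ be the position of the $i$-th largest nonzero coordinate of $Ux$ in modulus. Thus $j(i)>M$.

If $j(i)\le i^2$, then $w_i\le2^\beta w_{j(i)}$. These indices contribute at most $4^\beta[Ux]^2$ to $\|Ux\|^2$.

If $j(i)>i^2$, then (5.1) gives $x(a_{j(i)})^2\le C_\beta n^2M^{-1/8}i^{-5/4}$. These indices contribute at most $C_\beta' n^2M^{-1/8}$. This is at most $\delta^2$ when $M$ is a large enough multiple of $n^{40}$, and (5.2) follows.

**Step II.** *Construction of the operator.*

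By John's theorem there is a Euclidean norm on $E$ with $\|x\|\le|x|_E\le\sqrt n\|x\|$. Diagonalize the quadratic form $[Ux]^2$ with respect to this norm. We obtain $E=E_1\oplus E_2$, orthogonal for both forms, with
$$
[Ux]\ge\delta|x|_E\ \text{ on }E_1,\qquad[Ux]\le\delta|x|_E\ \text{ on }E_2 .
$$
Put $b=2^\beta+1$. By (5.2), $\|y\|\le b[y]$ on $UE_1$, and $\|Ux\|\le b\delta|x|_E$ on $E_2$.

Hence the $[\,\cdot\,]$-orthogonal projection $Q$ of $X_\beta$ onto $UE_1$ is well defined, has norm at most $b$, and vanishes on $UE_2$. Let $S=I-U+QU$, so that $\|S\|\le1+b$. For $x=x_1+x_2\in E_1\oplus E_2$,
$$
\|x-Sx\|=\|Ux_2\|\le b\delta\sqrt n\,\|x\|=\frac bn\|x\| .
$$
Let $P$ be a projection onto $E$ with $\|P\|\le n$. Then $T=S+(I-S)P$ fixes $E$ pointwise, has norm at most $1+2b$, and has rank at most $M+2n$. ∎

We do not know whether the polynomial UAP always implies $d_n(X)\le C(\log n)^\beta$ with $C$ and $\beta$ depending on $X$.
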